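# A SHORT PROOF OF UNIQUENESS IN INVERSE INTERPOLATION PROBLEMS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of L. V. Veselova and O. E. Tikhonov that a Banach couple can be recovered from its interpolation spaces for the operators of rank one. The proof rests on one observation: if a member of the couple lies in the sum of two such spaces, then it lies in one of them. We also give a short proof of the corresponding theorem for exact interpolation.

## Introduction

The subject of this note is a theorem of L. V. Veselova and O. E. Tikhonov [10, Theorem 2.8]: two Banach couples with the same interpolation spaces for the operators of rank one coincide, up to order and equivalence of norms. It contains their earlier result [6] that a couple is determined by its ordinary interpolation spaces. That result settled a question going back to N. Aronszajn and E. Gagliardo [1], in the way predicted by Yu. A. Brudnyĭ and N. Ya. Kruglyak [2, Conjecture 2.2.32].

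The proof in [10] starts from the Aronszajn–Gagliardo description of the four possible positions of an interpolation space. It runs through the positions of the second couple relative to the first, with separate arguments according to density and embeddedness. We show instead that a member of a couple cannot be covered by the sum of two interpolation spaces unless one summand already covers it (Proposition 2.1). The theorem then follows by choosing a maximal space among the four in question. This removes the description of positions, the enumeration of cases, and the separate treatment of embedded couples. The only outside tools are the Hahn–Banach and closed graph theorems.

Exact interpolation spaces determine the two norms up to constant factors; see [7], [10, Theorem 3.7], and the earlier note [9]. Here we replace the chain of statements 3.1–3.6 of [10] by one formula for ratios of norms (Lemma 3.1).

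Section 2 contains the main theorem and Section 3 its exact version. Testing on operators of rank one is an idea taken from [1] and [10], and more specific credit follows the proof of Proposition 2.1. Our comparisons refer to the proofs as given in [10]. We have not consulted the texts of [6], [7], [9], or the later brief communication [11].

## 1. Notation and Preliminaries

This section fixes notation, mostly that of [10], and proves the standard facts that we need. The scalars are real or complex. All spaces under comparison are subspaces of one linear space.

The signs $\subset$ and $=$ between spaces refer to the underlying sets, and $\hookrightarrow$ denotes a continuous inclusion. We write $E\simeq F$ if $E=F$ with equivalent norms, and $E\cong F$ if $E=F$ with proportional norms. For couples, $(X,Y)\simeq(V,W)$ means that $X\simeq V$ and $Y\simeq W$ after a possible interchange of $V$ and $W$. The relation $(X,Y)\cong(V,W)$ is defined in the same way. The closed unit ball of $E$ is $B_E$.

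A *Banach couple* $(X,Y)$ consists of two Banach spaces continuously included in a Hausdorff topological vector space. By the closed graph theorem, any inclusion between two such spaces is continuous. We put $\Delta=X\cap Y$ and $\Sigma=X+Y$. These are Banach spaces under the norms
$$
\|z\|_\Delta=\max\{\|z\|_X,\|z\|_Y\},\qquad
\|z\|_\Sigma=\inf\{\|x\|_X+\|y\|_Y: z=x+y\}.
$$
A Banach space $Z$ is *intermediate* if $\Delta\hookrightarrow Z\hookrightarrow\Sigma$. The norm of the restriction of a functional $\varphi$ to $Z$ is written $\|\varphi\|^Z$. The definition of the norm of a sum gives
$$
\|\varphi\|^{X+Y}=\max\{\|\varphi\|^X,\|\varphi\|^Y\}. \tag{1}
$$

Let $L(X,Y)$ be the Banach space of linear operators on $\Sigma$ that act boundedly in both $X$ and $Y$, with the norm
$$
\|T\|_{(X,Y)}=\max\{\|T\|_{X\to X},\|T\|_{Y\to Y}\}.
$$
An intermediate space $Z$ belongs to $\operatorname{Int}(X,Y)$ if $T(Z)\subset Z$ for all $T\in L(X,Y)$. It belongs to $\operatorname{R1-Int}(X,Y)$ if there is a constant $C>0$ such that
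$$
T(Z)\subset Z\quad\text{and}\quad \|T\|_{Z\to Z}\le C\|T\|_{(X,Y)}
$$
for all $T\in L(X,Y)$ of rank one. The *exact* classes $\operatorname{Int}_1(X,Y)$ and $\operatorname{R1-Int}_1(X,Y)$ are defined by imposing this condition with $C=1$, on all operators and on those of rank one respectively. The spaces $X$ and $Y$ belong to all four classes.

We have $\operatorname{Int}(X,Y)\subset\operatorname{R1-Int}(X,Y)$. Indeed, let $Z\in\operatorname{Int}(X,Y)$. Since $Z\hookrightarrow\Sigma$ and $\|T\|_{\Sigma\to\Sigma}\le\|T\|_{(X,Y)}$, the closed graph theorem applies first to each $T|_Z$ and then to the map $T\mapsto T|_Z$.

For $\varphi\in\Sigma^*$ and $z\in\Sigma$, let $\varphi\otimes z$ be the operator $u\mapsto\varphi(u)z$. If $Z\in\operatorname{R1-Int}(X,Y)$, the defining inequality for this operator reads
$$
\|\varphi\|^Z\|z\|_Z\le C\max\{\|\varphi\|^X\|z\|_X,\ \|\varphi\|^Y\|z\|_Y\}
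\qquad(\varphi\in\Sigma^*,\ z\in\Delta). \tag{2}
$$

The next lemma is textbook material. Part c) is the usual iteration from the open mapping theorem (cf. [5, Theorem 4.13]).

**Lemma 1.1.** *Let $(X,Y)$ be a Banach couple, $Z$ an intermediate space, and $c>0$.*

a) *If $\Delta$ is not dense in $Y$, then some $\varphi\in\Sigma^*$ vanishes on $X$ but not on $Y$.*

b) *If $\Delta$ is dense in $Y$ and $\|z\|_Z\le c\|z\|_Y$ on $\Delta$, then $Y\subset Z$ and the inequality holds on $Y$.*

c) *If $\|\varphi\|^Y\le c\|\varphi\|^X$ for all $\varphi\in\Sigma^*$, then $Y\subset X$ and $\|y\|_X\le c\|y\|_Y$ on $Y$.*

*Proof.* a) Take a nonzero $\psi\in Y^*$ vanishing on $\Delta$, and put $\varphi(x+y)=\psi(y)$ for $x\in X$, $y\in Y$. This functional is well defined and bounded.

b) A sequence in $\Delta$ converging to $y$ in $Y$ is Cauchy in $Z$. Its limit in $Z$ is $y$, because both spaces are continuously included in $\Sigma$.

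c) By the separation theorem, $B_Y$ lies in the closure of $cB_X$ in $\Sigma$. Hence $B_Y\subset(c+\varepsilon)B_X+\varepsilon B_Y$ for $0<\varepsilon<1$. By iteration, each $y\in B_Y$ is the sum in $\Sigma$ of a series $\sum_{n\ge0}\varepsilon^nx_n$ with $\|x_n\|_X\le c+\varepsilon$. The series also converges in $X$, so $y\in X$ and $\|y\|_X\le(c+\varepsilon)/(1-\varepsilon)$. Let $\varepsilon\to0$. ∎

## 2. Uniqueness in the Inverse Problem of Interpolation

We first prove a property of a single couple. By symmetry, it holds for $X$ as well as for $Y$.

**Proposition 2.1.** *Let $V,W\in\operatorname{R1-Int}(X,Y)$. If $Y\subset V+W$, then $Y\subset V$ or $Y\subset W$.*

*Proof.* Suppose that $Y$ is contained in neither space. The inclusion $Y\subset V+W$ is continuous, so by (1) for the couple $(V,W)$ there is $K>0$ with
$$
\|\varphi\|^Y\le K\max\{\|\varphi\|^V,\|\varphi\|^W\}\qquad(\varphi\in\Sigma^*). \tag{3}
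$$

First, $\Delta$ is dense in $Y$. To see this, let $\varphi\in\Sigma^*$ vanish on $X$, and take $y\in Y\setminus V$. The operator $\varphi\otimes y$ belongs to $L(X,Y)$, so it maps $V$ into $V$. Since $y\notin V$, this forces $\varphi|_V=0$. Likewise $\varphi|_W=0$, and hence $\varphi|_Y=0$. Density now follows from Lemma 1.1 a).

Next, let $C$ be a constant for which (2) holds for both $V$ and $W$. Since $Y$ lies in neither space, Lemma 1.1 b) provides $v,w\in\Delta$ with
$$
\|v\|_Y=\|w\|_Y=1,\qquad \|v\|_V\ge 2KC,\qquad \|w\|_W\ge 2KC.
$$
Put $M=\max\{\|v\|_X,\|w\|_X\}$. Apply (2) to $v$ in $V$ and to $w$ in $W$. Together with (3), this gives
$$
2\|\varphi\|^Y\le 2K\max\{\|\varphi\|^V,\|\varphi\|^W\}
\le\max\{M\|\varphi\|^X,\ \|\varphi\|^Y\}.
$$
Thus $2\|\varphi\|^Y\le M\|\varphi\|^X$ for every $\varphi\in\Sigma^*$, and $Y\subset X$ by Lemma 1.1 c). But then $Y=\Delta\subset V$, a contradiction. ∎

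*Remark.* The density step uses the device behind [1, Theorem 7.IV]; see [10, Proposition 2.1]. Inequality (2) is used in [10, Lemma 2.5], along a specially chosen sequence of functionals. Related estimates for a single space, in terms of the $K$- and $J$-functionals, appear in [3] and [4]. The saving here comes from the formulation of Proposition 2.1, which treats both summands at once and assumes nothing about the couple.

**Theorem 2.2** ([10, Theorem 2.8]). *Suppose that two Banach couples $(X,Y)$ and $(V,W)$ satisfy*
$$
V,W\in\operatorname{R1-Int}(X,Y),\qquad X,Y\in\operatorname{R1-Int}(V,W). \tag{4}
$$
*Then $(X,Y)\simeq(V,W)$. In particular, this holds if $\operatorname{R1-Int}(X,Y)=\operatorname{R1-Int}(V,W)$.*

*Proof.* By (4), each member of either couple is intermediate for the other couple, and so lies in its sum. By Proposition 2.1, each member of either couple is therefore contained in a member of the other.

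Among the four spaces, choose one that is maximal under inclusion. After renaming, we may assume that it is $Y$ and that $Y\subset W$. Maximality gives $Y=W$.

Now either $X\subset V$ or $X\subset W=Y$. In the latter case $X=X\cap Y\subset V$ as well. Exchanging the roles of the two couples gives $V\subset X$. Thus $X=V$ and $Y=W$, and the norms are equivalent by the closed graph theorem. ∎

**Corollary 2.3** ([6]). *If $\operatorname{Int}(X,Y)=\operatorname{Int}(V,W)$, then $(X,Y)\simeq(V,W)$.*

*Proof.* The common class contains all four spaces, and $\operatorname{Int}\subset\operatorname{R1-Int}$ for each couple. Hence (4) holds. ∎

## 3. Uniqueness in the Inverse Problem of Exact Interpolation

For an intermediate space $Z$ and nonzero $x,y\in\Delta$, put
$$
\rho_Z(x,y)=\|x\|_Z/\|y\|_Z .
$$
Two norms are proportional on $\Delta$ precisely when their functions $\rho$ agree. The following lemma connects these functions with the norms of rank one operators.

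**Lemma 3.1.** *For all nonzero $x,y\in\Delta$,*
$$
\sup_{\varphi\in\Sigma^*\setminus\{0\}}
\frac{\|\varphi\otimes x\|_{(X,Y)}}{\|\varphi\otimes y\|_{(X,Y)}}
=\max\{\rho_X(x,y),\rho_Y(x,y)\}.
$$

*Proof.* The inequality $\le$ follows from
$$
\|\varphi\otimes z\|_{(X,Y)}=\max\{\|\varphi\|^X\|z\|_X,\ \|\varphi\|^Y\|z\|_Y\}\qquad(z\in\Delta).
$$
For the converse, put $m=\inf\{\|\varphi\|^X:\varphi\in\Sigma^*,\ \|\varphi\|^Y=1\}$, and let $(\varphi_n)$ be a minimizing sequence. We have $m\|z\|_X\le\|z\|_Y$ on $\Delta$: this is trivial if $m=0$, and otherwise it is Lemma 1.1 c) with $c=1/m$. Consequently,
$$
\|\varphi_n\otimes z\|_{(X,Y)}\to\max\{m\|z\|_X,\|z\|_Y\}=\|z\|_Y\qquad(z\in\Delta).
$$
So the supremum is at least $\rho_Y(x,y)$. By symmetry, it is also at least $\rho_X(x,y)$. ∎

**Theorem 3.2** ([10, Theorem 3.7]). *Suppose that two Banach couples $(X,Y)$ and $(V,W)$ satisfy*
$$
V,W\in\operatorname{R1-Int}_1(X,Y),\qquad X,Y\in\operatorname{R1-Int}_1(V,W). \tag{5}
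$$
*Then $(X,Y)\cong(V,W)$. In particular, this holds if $\operatorname{R1-Int}_1(X,Y)=\operatorname{R1-Int}_1(V,W)$.*

*Proof.* By Theorem 2.2, we may assume that $X\simeq V$ and $Y\simeq W$. By (5), the two couples have the same rank one operators, with the same norms. Lemma 3.1 therefore gives $\max\{\rho_X,\rho_Y\}=\max\{\rho_V,\rho_W\}$. Interchanging $x$ and $y$ inverts all four ratios, so the minima agree too. Hence
$$
(\rho_X,\rho_Y)\ \text{ is a permutation of }\ (\rho_V,\rho_W)\ \text{ at each point }(x,y). \tag{6}
$$

a) Suppose that $\Delta$ fails to be dense in one of the spaces, say $Y$. Take $\varphi$ from Lemma 1.1 a). It vanishes on $X=V$, so the equality of the two norms of $\varphi\otimes y$ reads
$$
\|\varphi\|^Y\|y\|_Y=\|\varphi\|^W\|y\|_W\qquad(y\in Y).
$$
Thus $Y\cong W$. If $\Delta$ is not dense in $X$, the same argument gives $X\cong V$. If it is dense, then $\rho_Y=\rho_W$ and (6) give $\rho_X=\rho_V$, and $X\cong V$ follows by continuity.

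b) Suppose that $\Delta$ is dense in $X$ and $Y$, and hence in $V$ and $W$. On $\Delta\setminus\{0\}$ put
$$
f(z)=\|z\|_X/\|z\|_V,\qquad g(z)=\|z\|_X/\|z\|_W .
$$
By (6), any two points have the same value of $f$ or the same value of $g$. It follows that $f$ or $g$ is constant. Indeed, if $f(x)\ne f(y)$, then $g(x)=g(y)$. For any $z$, the value $f(z)$ differs from at least one of $f(x)$ and $f(y)$, so $g(z)=g(x)$.

Interchanging $V$ and $W$ if necessary, we obtain $\rho_X=\rho_V$, and then $\rho_Y=\rho_W$ by (6). So the corresponding norms are proportional on $\Delta$, which is dense in all four spaces. Lemma 1.1 b), applied to both couples, gives $X\cong V$ and $Y\cong W$. ∎

**Corollary 3.3** ([7]). *If $\operatorname{Int}_1(X,Y)=\operatorname{Int}_1(V,W)$, then $(X,Y)\cong(V,W)$.*

*Proof.* The common class contains all four spaces, so (5) holds. ∎

**Concluding Remarks.**

1. Proposition 2.1 also yields the one-sided result [10, Theorem 2.6], which answers the question in [1, Remark 10.XV]. Let $V,W\in\operatorname{R1-Int}(X,Y)$, $V+W=\Sigma$, and $V\cap W=\Delta$. If one of $V,W$ contains both $X$ and $Y$, then $(V,W)\simeq(\Delta,\Sigma)$. Otherwise, the proposition lets us assume that $X\subset V$ and $Y\subset W$. Then $V=X+(V\cap Y)\subset X+\Delta=X$, and similarly $W=Y$ (cf. [10, Lemma 1.2]). Thus $(V,W)\simeq(X,Y)$.

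2. Hypotheses (4) and (5) are the forms in which the two theorems are applied in [8] to positive operators on Banach lattices. The proofs above therefore also serve for the uniqueness results of that paper.
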